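\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\cM{{\mathcal M}}
\newcommand\ccM{\overline{\mathcal M}}
\newcommand\GG{\Gamma}
\newcommand\aut{\mathrm{Aut}}
\newcommand\ol{\overline}
\newcommand\ssm{\smallsetminus}
\newcommand\dd{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Smoothness of Looijenga level structures\\ via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\ccM_{g,[n]}$ be the moduli stack of stable complex curves of genus $g$ with $n$ unordered
marked points, where $2g-2+n>0$.

Extending Looijenga's work on Prym levels \cite{L}, Boggi \cite{B} proved that the Galois coverings
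$\ccM^{K_\ell,(m)}$ of this stack, defined by the mod $m$ homology of a mod $\ell$ homology covering,
are smooth for all $\ell,m\geq 2$ and representable if $\ell\geq 3$ or $m\geq 3$.
We give a short topological proof, which also yields representability for $\ell=m=2$.

In \S 1 and \S 2, we recall the local model of the boundary and define the levels. In \S 3, a lifted
commutator shows that the dual graph of the covering cannot be disconnected by removing two edges.
In \S 4, smoothness and representability are deduced together, by computing intersection numbers
of curves.
\end{abstract}

\section{Level structures near the boundary}\label{levels}

We begin with notation and standard facts. Let $S$ be an oriented surface of genus $g$ with $n$
punctures, where $2g-2+n>0$. Let $\Pi$ be its fundamental group and $\GG$ its mapping class group,
whose elements may permute the punctures. A bar over a surface means that its punctures have been
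filled in, and $\langle\ ,\ \rangle$ denotes algebraic intersection number.

We identify $\GG$ with the fundamental group of the open substack
$\cM_{g,[n]}\subset\ccM_{g,[n]}$ of smooth curves. A {\it level} is a normal subgroup $\GG^\lambda$
of finite index in $\GG$. It defines an \'etale Galois covering $\cM^\lambda\to\cM_{g,[n]}$. The
normalization of $\ccM_{g,[n]}$ in this covering is the {\it compactified level structure}
$\ccM^\lambda$.

Let us recall the local model of $\ccM_{g,[n]}$ (cf.\ Ch.~X, XI and XV of \cite{ACG}, or \cite{HK}).
Let $C$ be a stable curve with $s\geq 0$ nodes, and let $\aut(C)$ be the finite group of its
automorphisms which preserve the set of marked points. The point $[C]$ has a neighborhood
$[B/\aut(C)]$, where the ball $B\subset\C^{3g-3+n}$ is the base of a Kuranishi family. In suitable
coordinates, the smooth fibers lie over $U=\{z_1\cdots z_s\neq 0\}\subset B$. Hence
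$\GG_C:=\pi_1([U/\aut(C)])$ is an extension
$$1\to\pi_1(U)=\Z^s\to\GG_C\to\aut(C)\to 1.$$

We regard $\ol S$ as obtained from $C$ by removing a small $\aut(C)$-invariant neighborhood of the
nodes and inserting annuli $N_1,\dots,N_s$, with oriented core curves $\gamma_1,\dots,\gamma_s$.
The connected components of the complement of the open annuli are called {\it pieces}. We use the
same word in coverings of $S$ and in their compactifications, where the annuli are the components
of the inverse images of the $N_i$. By stability, the pieces of the punctured surface $S$ have
negative Euler characteristic. The natural homomorphism $\psi_C\colon\GG_C\to\GG$ has the
following two properties:
\begin{itemize}
\item it sends $(k_1,\dots,k_s)\in\Z^s$ to the product of Dehn twists
$\tau_{\gamma_1}^{k_1}\cdots\tau_{\gamma_s}^{k_s}$;
\item it sends an element lying over $\alpha\in\aut(C)$ to the class of a homeomorphism which
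coincides with $\alpha$ on the pieces.
\end{itemize}

The next lemma is the usual local criterion (cf.\ \cite{L} and \S 3.1 of \cite{PJ}). We apply it to
the whole group $\GG_C$, so that it gives representability as well as smoothness.

\begin{lemma}\label{local}
Suppose that, for every stable curve $C$, there are positive integers $d_i$ such that
$\psi_C^{-1}(\GG^\lambda)$ is the subgroup $d_1\Z\oplus\dots\oplus d_s\Z$ of $\Z^s$. Then
$\ccM^\lambda$ is a smooth projective variety.
\end{lemma}

\begin{proof}
Every component of the inverse image of $[U/\aut(C)]$ in $\cM^\lambda$ is the covering of $U$ given
by $z_i=w_i^{d_i}$, for $i\leq s$. The same equations define a complex manifold which is finite
over $B$. This manifold is therefore the normalization of $[B/\aut(C)]$ in that component. So the
stack $\ccM^\lambda$ is smooth and has trivial stabilizers. It is projective because it is finite
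over the coarse moduli space of $\ccM_{g,[n]}$, which is projective.
\end{proof}

\section{Looijenga levels of homology coverings}\label{looijenga}

Fix integers $\ell,m\geq 2$. Let $K$ be a normal subgroup of finite index in $\Pi$, invariant under
$\GG$, and let $X\to S$ be the corresponding covering. We assume throughout that
$$\ol X\to\ol S\ \text{ is ramified over every puncture of } S.\eqno(*)$$
For $n=0$, this condition is empty. The subgroup $K_\ell:=[K,K]K^\ell$ is again normal, invariant
and of finite index in $\Pi$. It defines a Galois covering $Y\to S$, which factors through a Galois
covering $q\colon Y\to X$ with group
$$A:=K/K_\ell=H_1(X,\Z/\ell).$$
Every orientation preserving homeomorphism of $S$ lifts to $\ol Y$. The {\it Looijenga level}
$\GG^{K_\ell,(m)}$ consists of the mapping classes which have a lift acting trivially on
$H_1(\ol Y,\Z/m)$. Equivalently, as in \S 2 of \cite{B}, it is the kernel of the action of $\GG$ on
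this homology group, taken modulo deck transformations.

Levels of this kind were introduced by Looijenga \cite{L}, for $n=0$, $K=\Pi$ and $\ell=2$. Other
smooth Galois coverings were constructed in \cite{PJ}, \cite{BP} and \cite{ACV}. The result reproved
here is Boggi's Theorem~3.11 in \cite{B}: under hypothesis $(*)$, the stack $\ccM^{K_\ell,(m)}$ is
smooth, and it is representable if $\ell\geq 3$ or $m\geq 3$. No result of \cite{B} will be used.

One numerical fact will exclude all the exceptional cases.

\begin{lemma}\label{rank}
We have $b_1(X)\geq 4$. Hence $A\cong(\Z/\ell)^{b_1(X)}$ cannot be generated by three elements.
\end{lemma}

\begin{proof}
This is clear for $n=0$. For $n>0$, the degree $d$ of $X\to S$ is at least $2$, and
$b_1(X)=1+d(2g-2+n)$. If $b_1(X)\leq 3$, then $d=2$ and $n$ is odd. This contradicts $(*)$, since a
double covering has an even number of branch points.
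\end{proof}

The smooth curves are dealt with by Serre's classical lemma \cite{S}: an automorphism of a compact
Riemann surface of genus $\geq 2$ which acts trivially on homology mod $k$, for some $k\geq 3$, is
the identity.

\begin{lemma}\label{interior}
Give $\ol Y$ the pull-back of a complex structure on $\ol S$. Then an automorphism $F$ of $\ol Y$
which acts trivially on $H_1(\ol Y,\Z/m)$ is the identity. In particular, the deck group of
$Y\to S$ acts faithfully on this homology group.
\end{lemma}

\begin{proof}
A finite abelian group of automorphisms of $\mathbb P^1$, or of translations of an elliptic curve,
is generated by two elements. So a finite abelian group of automorphisms of a rational, elliptic
or hyperelliptic curve is generated by three. By Lemma~\ref{rank}, the curve $\ol Y$ is of none of
these types, and for $m\geq 3$ Serre's lemma applies.

For $m=2$, it applies to $F^2$ with $k=4$, and gives $F^2=1$. The endomorphisms $(1\pm F_*)/2$ of
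$H_1(\ol Y,\Z)$ are then orthogonal projections, which split the Jacobian as a principally polarized
abelian variety. The theta divisor is irreducible, so $F_*=\pm 1$. If $F_*=-1$, then $\ol Y/F$ is
rational, which has been excluded. Thus $F_*=1$ and $F=1$.
\end{proof}

\section{The dual graph of the covering}\label{graph}

Let $C$ be a singular stable curve, with the notation of \S\ref{levels}. Let $\Sigma$ be the graph
whose vertices are the pieces of $\ol Y$ and whose edges are its annuli. We name an edge after its
core curve $\delta$. This curve inherits an orientation from $S$, and we direct the edge from the
left of $\delta$ to its right. An integral cycle of $\Sigma$ can be realized by a class
$x\in H_1(\ol Y,\Z)$ whose intersection number with each $\delta$ is the coefficient of $\delta$ in
the cycle.

The idea that smoothness is governed by the connectivity of $\Sigma$ is Looijenga's. The next lemma
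is Proposition~2 of \cite{L} for his coverings, and Lemma~3.10 of \cite{B} in general. We prove it by
exhibiting a single cycle, the lift of a commutator, as in the classical Pochhammer contour.

\begin{lemma}\label{connected}
The graph $\Sigma$ has no loops and stays connected when any one or two edges are removed.
\end{lemma}

\begin{proof}
A loop would give a closed curve in $Y$ whose image in $X$ crosses some core curve exactly once.
This is impossible, because that image is zero in $H_1(X,\Z/\ell)$.

Suppose that $\{\delta,\delta'\}$ is a minimal disconnecting set of edges, where $\delta'=\delta$ is
allowed. In $H_1(\ol Y,\Z)$, we then have
\begin{equation}\label{relation}
[\delta]=0\ \text{ if }\delta'=\delta,\qquad\qquad [\delta]=\pm[\delta']\ \text{ if }\delta'\neq\delta.
\end{equation}
Let $\beta,\beta'$ be the core curves in $X$ lying under $\delta,\delta'$. Pushing (\ref{relation})
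forward to $\ol X$, we see that, if $\beta\neq\beta'$, these curves either both separate $X$, or
separate it only jointly. In all cases, each component of $X$ cut along $\beta\cup\beta'$ has at
most two boundary circles.

Let $v$ and $w$ be the components of $Y\ssm q^{-1}(\beta\cup\beta')$ on the left and on the right of
$\delta$, and let $A_v$ and $A_w$ be their stabilizers in $A$.

\medskip\noindent
{\it Claim. Each of the orbits $A_v\delta$ and $A_w\delta$ has at least two elements, and at least
four if $\beta=\beta'$.}

\medskip
By symmetry, it suffices to treat $v$. Put $P=q(v)$. The group $A_v$ is the image of $H_1(P,\Z)$ in
$A$, and the stabilizer of $\delta$ is generated by the class of $\beta$. So the orbit is in
bijection with $A_v/\Z\beta$. If $P$ has positive genus, intersection with the two curves of a
handle maps this group onto $(\Z/\ell)^2$, and we are done.

Suppose that $P$ is planar, with $j\leq 2$ boundary circles and $k$ punctures. It is a union of
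annuli and of at least one piece of $X$, so $2-j-k=\chi(P)<0$ and $P$ contains a puncture. By $(*)$,
the piece containing this puncture covers a piece of $S$ with degree at least $2$. Hence
$\chi(P)\leq -2$, that is, $j+k\geq 4$. In particular, $k\geq 2$. If $\beta=\beta'$, then $k\geq 3$:
otherwise $j=k=2$ and $X$ is a twice punctured torus, against Lemma~\ref{rank}. Intersection with
arcs in $P$ from one puncture to the $k-1$ others maps $A_v/\Z\beta$ onto $(\Z/\ell)^{k-1}$. The
claim follows.

\medskip
We write $A$ multiplicatively. By the claim, we can choose first $a\in A_v$ and then $b\in A_w$
such that
$$a\delta\notin\{\delta,\delta'\},\qquad\qquad b\delta\notin\{\delta,\delta',a^{-1}\delta'\}.$$
Indeed, at most three curves are forbidden, and if $\beta\neq\beta'$ the only one of them lying over
$\beta$ is $\delta$. In the dual graph of $q^{-1}(\beta\cup\beta')$, consider the chain
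$$z=(1-a)(1-b)\delta=\delta-a\delta-b\delta+ab\delta.$$
Its boundary $(1-a)(1-b)(w-v)$ vanishes, because $a$ fixes $v$, $b$ fixes $w$ and $ab=ba$. The
coefficient of $\delta$ in $z$ is $1$ or $2$. If $\delta'\neq\delta$, the coefficient of $\delta'$ is
$0$. Intersection with a homology class realizing $z$ now contradicts (\ref{relation}).
\end{proof}

\section{Smoothness and representability}\label{main}

It remains to compute $\psi_C^{-1}(\GG^{K_\ell,(m)})$. We first show that its elements lie over the
identity of $\aut(C)$. For $m\geq 3$, statements of this type are known as Serre's lemma for stable
curves \cite{D} and as the purity of abelian levels (Ch.~1 of \cite{I}). The first step below is
familiar from those results. Lemma~\ref{connected} allows us to finish with two curves meeting in
one point, for every $m\geq 2$.

\begin{proposition}\label{rigid}
Let $f$ be a homeomorphism of $\ol S$ which coincides with some $\alpha\in\aut(C)$ on the pieces, and
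let $F$ be a lift of $f$ to $\ol Y$ which acts trivially on $H_1(\ol Y,\Z/m)$. Then $F$ is the
identity on every piece. In particular, $\alpha=1$.
\end{proposition}

\begin{proof}
If $C$ is smooth, this is Lemma~\ref{interior}. Otherwise, $F$ acts on the graph $\Sigma$.

\medskip\noindent
{\it Step 1: $F$ fixes every edge and every vertex.}
Given distinct edges $\delta,\delta'$, Lemma~\ref{connected} provides a circuit which contains
$\delta$ but not $\delta'$. So $[\delta']\not\equiv\pm[\delta]$ mod $m$, and $F$ cannot send $\delta$
to $\delta'$. Thus $F$ fixes every edge.

Suppose that $F(Z)\neq Z$ for some piece $Z$. The vertices $Z$ and $F(Z)$ are incident to the same
edges, so they are the only vertices of $\Sigma$. For closed curves $x,y$ in $Z$, we have
$\langle x,y\rangle\equiv\langle F(x),y\rangle=0$ mod $m$, so $Z$ is planar. Its stabilizer in $A$
then acts faithfully on a sphere, preserving the orientation, and so is generated by two elements.
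This stabilizer has index at most $2$ in $A$, which contradicts Lemma~\ref{rank}.

\medskip\noindent
{\it Step 2: $F$ is the identity on each piece $Z$.}
Put $\phi=F|_Z$. A power of $\phi$ covers the identity, so $\phi$ has finite order. Since $\Sigma$
has no loops, Step~1 shows that $\phi$ preserves each boundary circle of $Z$.

By Lemma~\ref{connected}, some circuit of $\Sigma$ passes through the vertex $Z$. It enters and
leaves $Z$ through distinct boundary circles $\dd_1$ and $\dd_2$, which are therefore joined by a
path outside $Z$. By the same lemma, $Z$ has a third boundary circle $\dd_3$.

In the surface $Z/\langle\phi\rangle$, join the images of $\dd_1$ and $\dd_2$ by a simple arc which
avoids the branch points, and let $\eta\subset Z$ be one of its lifts. The complement of the arc is
connected. So every component of $Z\ssm\bigcup_i\phi^i(\eta)$ maps onto this complement, and
therefore meets $\dd_3$, which is the full inverse image of a boundary circle. It follows that
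$Z\ssm\bigcup_i\phi^i(\eta)$ is connected. Hence there is a closed curve $y$ in the interior of $Z$
which crosses $\eta$ once and misses all the other lifts of the arc.

Complete $\eta$ to a closed curve $x$ by a path outside $Z$. If $\phi\neq 1$, then
$F(x)\cap Z=\phi(\eta)$ is one of the other lifts. This gives
$$\langle x,y\rangle=\pm 1,\qquad\qquad\langle F(x),y\rangle=0,$$
which is impossible, as $F(x)$ and $x$ are homologous mod $m$.
\end{proof}

We can now prove the theorem. Its last step is the graph-theoretic argument which Vautaw \cite{V}
used for multitwists in the Torelli group. The action of multitwists on homology mod $m$ was first
determined by Brylinski \cite{Br}.

\begin{theorem}\label{smooth}
Let $2g-2+n>0$, and let $K$ be an invariant normal subgroup of finite index in $\Pi$ which satisfies
$(*)$. For all $\ell,m\geq 2$, the compactified Looijenga level structure $\ccM^{K_\ell,(m)}$ over
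$\ccM_{g,[n]}$ is a smooth projective variety. More precisely, for every stable curve $C$, we have
$$\psi_C^{-1}(\GG^{K_\ell,(m)})=mc_1\Z\oplus\dots\oplus mc_s\Z,$$
where $c_i$ is the order in $\Pi/K_\ell$ of a loop freely homotopic to $\gamma_i$.
\end{theorem}

\begin{proof}
By Lemma~\ref{local}, it is enough to prove the formula. Each annulus of $\ol Y$ lying over $N_i$
covers it with degree $c_i$. So a lift of $\tau_{\gamma_i}^{k}$ to this annulus can be the identity
on both boundary circles exactly when $c_i$ divides $k$, and it is then $\tau_\delta^{k/c_i}$, where
$\delta$ is the core. Moreover, a product $F=\prod_\delta\tau_\delta^{h_\delta}$ of twists along the
edges of $\Sigma$ acts on homology by the Picard--Lefschetz formula:
\begin{equation}\label{PL}
F_*x-x=\pm\sum_\delta h_\delta\langle x,\delta\rangle[\delta].
\end{equation}
In particular, $\tau_{\gamma_i}^{mc_i}$ has a lift which acts trivially mod $m$. This proves the
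inclusion $\supseteq$.

Conversely, let $u\in\psi_C^{-1}(\GG^{K_\ell,(m)})$. By Proposition~\ref{rigid}, it lies over the
identity of $\aut(C)$, so $u=(k_1,\dots,k_s)\in\Z^s$. Represent $\psi_C(u)$ by the homeomorphism
$\prod_i\tau_{\gamma_i}^{k_i}$ supported in the annuli, and let $F$ be a lift acting trivially mod
$m$. By Proposition~\ref{rigid} again, $F$ is the identity on the pieces. Therefore $c_i$ divides
$k_i$, and $F=\prod_\delta\tau_\delta^{h_\delta}$, with $h_\delta=k_i/c_i$ for $\delta$ over
$\gamma_i$.

Fix an edge $\delta$. By Lemma~\ref{connected}, no single edge disconnects $\Sigma\ssm\delta$. By
Menger's theorem, the two ends of $\delta$ are then joined in $\Sigma\ssm\delta$ by two paths with
no common edge. Adding $\delta$ to each, we obtain two circuits whose only common edge is $\delta$.
If $x,y\in H_1(\ol Y,\Z)$ realize them, formula (\ref{PL}) gives
$$\pm h_\delta=\langle F_*x-x,y\rangle\equiv 0\pmod m.$$
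Thus $mc_i$ divides $k_i$ for every $i$.
\end{proof}

\begin{remark}
Theorem~\ref{smooth} contains Theorem~3.11 of \cite{B} and, for the same levels, the local monodromy
formula of Proposition~3.12 there. Representability for $\ell=m=2$ is not asserted in that theorem.

In \cite{B}, smoothness is obtained by mapping $\ccM^{K_\ell,(m)}$ to an abelian level structure over
the moduli stack of the covering curves. That route uses loci of curves with symmetry, their
equivariant deformations, the log purity theorem and the singular locus of abelian level structures.
Representability is a separate argument, based on the comparison with geometric levels and on
Serre's lemma for stable curves. The proof above needs none of these. It never leaves the surface
$\ol Y$ and its quotients, and both conclusions come from the one formula in Theorem~\ref{smooth}.
\end{remark}

\end{document}
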